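\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PGL}{\mathrm{PGL}_2}

\title[Automatic and morphic Rosen continued fractions]
{Transcendence of automatic and morphic Rosen continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every Hecke group, a Rosen continued fraction generated by a finite automaton is ultimately periodic, is transcendental, or lies in $\lambda\Q(\lambda^2)$. The same holds for all morphic words of exponential growth, and for words of linear complexity and finite power complexity.
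\end{abstract}

\maketitle

\section{Introduction}

The continued fractions that D.~Rosen \cite{R} attached to the Hecke groups in 1954 have the form
\[
\xi=\cfrac{\eps_1}{r_1\lambda+\cfrac{\eps_2}{r_2\lambda+\cdots}}\,,
\qquad \lambda=2\cos\frac{\pi}{m},
\]
with partial quotients $(\eps_n,r_n)\in\{\pm1\}\times\mathbb N$. Their transcendence was first studied by Bugeaud, Hubert and Schmidt \cite{BHS}. The combinatorial criterion of \cite{BHS} requires repetitions of exponent greater than $\frac32[\Q(\lambda):\Q]$. The reason is that every conjugate of an approximant contributes to its height, while only one is known to be close to $\xi$.

Much more is known for regular continued fractions. Following \cite{AB}, Bugeaud \cite{B} proved that the expansion of an algebraic number of degree at least three has superlinear complexity, and so is not automatic. It is not morphic of exponential growth either \cite{ACL}. Maucourant and Simon \cite{MS} recently extended Bugeaud's criterion to cocompact arithmetic Fuchsian groups, where the other conjugates stay bounded. Hecke groups, however, are arithmetic only for $m=3,4,6$. Here we treat automatic and morphic expansions for every $m$.

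A word is \emph{morphic of exponential growth} if it is a letter-to-letter image of a fixed point $\lim\phi^n(a)$, where $\phi$ is a non-erasing morphism on a finite alphabet and $|\phi^n(a)|$ grows exponentially. By Cobham's theorem, automatic words are the case where all images of letters have the same length \cite{AS}. A word has \emph{linear complexity} if its number $p(n)$ of factors of length $n$ is $O(n)$. Following Espinoza \cite{E}, it has \emph{finite power complexity} if, uniformly in $V$, there are boundedly many $e$ for which it has a factor $V'V^eV''$ with $|V'|=|V''|=|V|$ and $V',V''\ne V$. Codings of minimal interval exchanges have both properties, see \cite{E}.

\begin{Thm}\label{t:rosen}
Let $m\ge4$, and let $\xi$ have an infinite Rosen expansion that is not ultimately periodic. Suppose that its word of partial quotients
\begin{enumerate}
\item[(a)] is automatic, or more generally morphic of exponential growth; or
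\item[(b)] has linear complexity and finite power complexity.
\end{enumerate}
Then $\xi$ is transcendental or lies in $\lambda\Q(\lambda^2)$. If $m\in\{4,5,6,8,10,12\}$, then $\xi$ is transcendental.
\end{Thm}

No primitivity, recurrence or existence of letter frequencies is assumed. The theorem is a case of a result on arbitrary products of matrices along \emph{hierarchical} words. These are defined in Section~\ref{s:words}; roughly, they are built from boundedly many blocks at every scale. For $g\in\PGL$, choose a representative of determinant $1$ and put, with maximum norms,
\[
L(g)=\log\|g\|,\qquad \psi(g)=\log\|g^{-1}(\xi,1)^t\|.
\]

\begin{Thm}\label{t:main}
Let $K$ be a number field, fix an absolute value on $\bar K$, and let $\xi\in\bar K\setminus K$. Let $u_1u_2\cdots$ be a hierarchical word, attach $A_a\in\PGL(K)$ to each letter $a$, and put $M_n=A_{u_1}\cdots A_{u_n}$. Assume that
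\begin{equation}\label{e:hyp}
\limsup_{n\to\infty}\frac{\psi(M_n)}n<0,\qquad
L(M_n^{-1}M_{n'})=\psi(M_n)-\psi(M_{n'})+o(n'),
\end{equation}
uniformly for $n\le n'$. Then there are $n,n'$ with $M_n\ne M_{n'}$ and $M_n^{-1}\xi=M_{n'}^{-1}\xi$. In particular, $\xi$ is quadratic over $K$.
\end{Thm}

Condition \eqref{e:hyp} says that the products travel towards $\xi$ along a geodesic, at linear speed. It involves only one place. For automatic series in an algebraic base, which correspond to certain triangular matrices, Adamczewski and Faverjon \cite{AF} proved by Mahler's method that the value is transcendental or lies in the base field.

Our proof does not use the Subspace Theorem. Liouville's inequality turns a counterexample into a counterexample over a function field, and we choose one of least dimension. Along the boundary of the associated variety, we follow the region where the product converges to $\xi$. If some blocks stop growing inside this region, they can be treated as constants, which lowers the dimension. Otherwise $\xi$ and a conjugate of $\xi$ give rise to three disjoint divisors. These force a map onto a curve with three punctures, and the Riemann--Hurwitz formula gives a contradiction.

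Theorem~\ref{t:rosen} falls short of its analogue for regular continued fractions in two respects. For the remaining $m$ we do not exclude values in $\lambda\Q(\lambda^2)$, and in (b) we do not remove the condition on powers.

\section{Background}

\subsection{Rosen fractions}
Let $T$ be the Rosen map of $[-\lambda/2,\lambda/2)$, which shifts the expansion. The convergents of $\xi$ are given by
\[
M_n=\begin{pmatrix}p_{n-1}&p_n\\ q_{n-1}&q_n\end{pmatrix}
=\begin{pmatrix}0&\eps_1\\1&r_1\lambda\end{pmatrix}\cdots
\begin{pmatrix}0&\eps_n\\1&r_n\lambda\end{pmatrix}.
\]
One has $0\le q_{n-1}\le q_n$ and $|p_n|\ll q_n$, and $q_n$ grows at least exponentially; see \cite[Section~2]{BHS}.

\begin{Lem}\label{l:rosen}
Every infinite Rosen expansion satisfies \eqref{e:hyp}.
\end{Lem}

\begin{proof}
We have $M_n(T^n\xi,1)^t=(q_n+q_{n-1}T^n\xi)(\xi,1)^t$ and $|T^n\xi|\le\lambda/2<1$. Hence $L(M_n)$ and $-\psi(M_n)$ both equal $\log q_n+O(1)$, uniformly in $\xi$. This gives the first condition. Applied to $T^n\xi$, it gives the second.
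\end{proof}

\subsection{Hierarchical words}\label{s:words}

\begin{Def}
Let $u=u^{(0)},u^{(1)},\dots$ be infinite words over alphabets $\A_0,\A_1,\dots$ of at most $C$ letters. Suppose that $u^{(j)}=\sigma_j(u^{(j+1)})$, where the morphism $\sigma_j$ sends each letter to a non-empty word of at most $C$ letters. Thus $u$ is cut into \emph{blocks} $W_j(a)=\sigma_0\cdots\sigma_{j-1}(a)$ \emph{of level $j$}. For $j\ge1$, let each letter of $\A_j$ be labelled \emph{light} or \emph{heavy}, in such a way that $a\in\A_{j+1}$ is light exactly when all letters of $\sigma_j(a)$ are. We call $u$ \emph{hierarchical} if these data can be chosen so that:
\begin{enumerate}
\item[(H1)] blocks of level $j$ have length at most $C2^j$, and light ones have length $o(2^j)$;
\item[(H2)] the first $C$ blocks of level $j$ have total length at least $2^j$, and so has every string of consecutive blocks of level $j$ containing $C$ heavy ones.
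\end{enumerate}
\end{Def}

Letters that do not occur may be discarded. In the proofs we also use a \emph{reduced} variant, in which the labelling extends to $j=0$ and the length $|Z|$ of a word counts only its heavy letters.

\begin{Lem}\label{l:morphic}
Morphic words of exponential growth are hierarchical.
\end{Lem}

\begin{proof}
Each letter $b$ of the fixed point satisfies $|\phi^n(b)|\asymp n^{\kappa_b}\theta_b^n$ for some $\kappa_b,\theta_b$, see \cite{SS}. The initial letter $a$ has maximal growth; call the letters of smaller growth light. For $j\ge1$, take as blocks of level $j$ the images of the words $\phi^{n_j}(b)$, where $n_j$ is least with $|\phi^{n_j}(a)|\ge2^j$. Since $\theta_a>1$, the differences $n_{j+1}-n_j$ are bounded.
\end{proof}

The next proof cuts a word at its special factors, a standard idea; compare the structure theorem of \cite{E} for minimal subshifts. A factor is \emph{left special} if it has two extensions to the left, and similarly on the right.

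\begin{Lem}\label{l:linear}
Suppose that $u$ is not ultimately periodic and has linear complexity and finite power complexity. If $\#$ is a new letter, then $\#u$ is hierarchical, with no light letters.
\end{Lem}

\begin{proof}
Every interval $[n,2n)$ contains a length at which the increment of $p$ is $O(1)$, and so at which there are $O(1)$ special factors. Let $n_j$ be such a length in $[2^j,2^{j+1})$.

A \emph{run} is a maximal interval of positions having least period $q$ and length at least $8q$. Its \emph{root} is the repeated word, up to cyclic permutation. For $q\le n<2q$, its first $n$ letters form a left special factor and its last $n$ letters a right special one. So runs with a given root begin and end at $O(1)$ places in the root. By the condition on powers, they have $O(1)$ lengths.

The \emph{$j$-window} at a position $i$ is the factor of length $n_j$ starting there. Call $i$ a \emph{$j$-mark} if this window is left special. If two windows agree, move both to the left until the preceding letters differ. By periodicity, there is then a mark between the two original positions. Hence the gaps between $j$-marks are $O(2^j)$.

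Call a $j$-mark $i$ \emph{periodic} if its window has least period $q\le n_j/8$. In that case let $d(i)$ be the distance from $i$ to the end of its run, and let $t$ be maximal with $2^tq\le n_j/8$. At level $j\ge1$, cut the word at all non-periodic $j$-marks. Cut it at a periodic mark if $d(i)$ is the length of some run with the same root, or if $2^t$ divides $\lfloor d(i)/q\rfloor$.

Suppose that $i$ is a $j'$-mark which is periodic at a level $j<j'$, and that $d(i)<n_{j'}$. Then $d(i)$ is a run length, since one left extension of the $j'$-window breaks the period. It follows that the cuts are nested. It also follows that a $(j+2)$-mark $i$ is either a cut of level $j$ or has $d(i)>2n_j$. In the latter case one of $i,i+q,\dots,i+(2^t-1)q$ is a cut. This proves (H1). Two equal windows at distance at most $n_j/8$ are periodic and lie in the same run, so an interval of that length contains $O(1)$ cuts. This proves (H2) and bounds the number of sub-blocks of a block.

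It remains to see that the blocks of level $j$, with all their lower cuts, are of $O(1)$ types. Fix the window at the cut $i'$ that ends a block, and the letter before it, and read leftwards. The next letter is forced at a position that is not a $j$-mark. At a $j$-mark that is not a cut it continues the period, since otherwise $d(i)$ would be a run length. Whether a position is a cut of a given level at most $j$ is determined by the letters read, unless its run covers the whole window at $i'$. In that case we also need $d(i')$ modulo $2^tq$, and $d(i')$ itself if it is within $O(2^j)$ of a run length. Since $i'$ is a cut and $d(i')$ has $O(1)$ values modulo $q$, there are $O(1)$ possibilities.
\end{proof}

\subsection{Matrices and absolute values}
The \emph{coordinates} of $g\in\PGL$ are the ten products $g_{ij}g_{i'j'}/\det g$. Those of $gh$ are bilinear in those of $g$ and $h$. Each of $2L(g)$ and $2\psi(g)$ is a maximum of terms $\log|\Phi|$, with $\Phi$ a linear form in the coordinates. We write $M(Z)$ for the matrix of a word $Z$, and $M_t$ for that of the shortest prefix of length $\lfloor t\rfloor$.

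Fix a conjugate $\xi'\ne\xi$ over $K$, and define $\psi'$ using $\xi'$ in place of $\xi$. At a non-archimedean absolute value trivial on algebraic numbers, $L$ is non-negative and subadditive, $|\psi(gh)-\psi(g)|\le L(h)$, and $\psi+\psi'\ge0$. Moreover,
\begin{equation}\label{e:tree}
\psi(g)\le\max\{L(g^{-1}h),\,L(g)+\psi(h)\}-L(h).
\end{equation}
To see this, let $x$ be a column of $h$ of maximal norm. Write $(\xi,1)^t=\alpha x+y$ with $|\alpha|\le1/\|x\|$ and $\|y\|\le e^{\psi(h)}/\|x\|$, and apply $g^{-1}$.

Absolute values on function fields are always trivial on the constants. A \emph{model} is a smooth projective variety $Y$ with a simple normal crossing divisor $\partial Y$. The components of $\partial Y$ through the centre of an absolute value $w$ span a cone of monomial absolute values, the \emph{cone of $w$}. The \emph{retraction} $w_Y$ is the interior point of this cone that agrees with $w$ on the local equations of these components. If $Y'$ dominates $Y$ and $\partial Y'$ contains the preimage of $\partial Y$, then
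\begin{equation}\label{e:retr}
|\Phi|_w\le|\Phi|_{w_{Y'}}\le|\Phi|_{w_Y}
\qquad\text{for $\Phi$ regular on $Y\setminus\partial Y$}.
\end{equation}
The first inequality is an equality if $\Phi$ is a unit off $\partial Y'$. See \cite[Sections~3 and~4]{JM}.

\subsection{Divisors on surfaces}\label{s:surf}
Let $S$ be a model of dimension two over an algebraically closed field. As in \cite{BFJ}, a \emph{divisor} is an $\mathbb R$-divisor on some blow-up of $S$, identified with its pull-backs. We view it as a function of absolute values, normalized so that $\log|\Phi|=-\operatorname{div}\Phi$. A maximum of finitely many $\log|\Phi_i|$ is nef, and its square is zero if there are only two terms.

A $\Q$-divisor $D$ has positive and negative parts on a suitable blow-up, and $D^+\cdot D^-=0$. When we form maxima or minima of real combinations of divisors, we first replace the coefficients by close rational ones. The resulting errors are arbitrarily small and are not displayed.

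Fix an ample class $\omega$ with $\omega^2=1$, and put $\deg D=D\cdot\omega$. By the Hodge index theorem, $\|D\|^2=2(\deg D)^2-D^2$ defines a seminorm, with $|D\cdot D'|\le\|D\|\,\|D'\|$. Since $D^2=(D^+)^2+(D^-)^2$, we also have
\begin{equation}\label{e:plus}
\|D^+\|^2\le\|D\|^2+2(\deg D^+)^2+(\deg D^-)^2.
\end{equation}

Let $\Delta$ be the dual graph of $\partial S$. The point $t\in[0,1]$ of an edge stands for the monomial absolute value with weights $(1-t,t)$. Call a divisor \emph{toric} if it is supported on the boundary of a model obtained by repeatedly blowing up nodes. Toric divisors correspond to continuous piecewise affine functions on $\Delta$ with rational breaks. Their intersection number is
\[
Q(\varphi,\chi)=-\int_\Delta\varphi'\chi'+\sum_E(E\cdot\partial S)\,\varphi(E)\chi(E),
\]
where $E$ runs over the vertices. This is checked on the components of $\partial S$ and on each new exceptional curve. The formula defines $Q$ on all Lipschitz functions. If $D$ is supported over $\partial S$, its restriction to $\Delta$ corresponds to its push-forward to a sufficiently high toric model. Hence
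\begin{equation}\label{e:push}
\chi\cdot D=Q(\chi,D)\ \text{ for toric $\chi$},\qquad D^2\le Q(D,D).
\end{equation}

Call $\varphi$ \emph{subharmonic} if $Q(\varphi,\chi)\ge0$ for all $\chi\ge0$. Nef divisors supported over $\partial S$ are subharmonic, and so is $\log|\Phi|$ for $\Phi\neq0$ regular off $\partial S$.

\begin{Lem}\label{l:lip}
A subharmonic $\varphi$ has Lipschitz constant $O(\sup|\varphi|)$.
\end{Lem}

\begin{proof}
It is convex on each edge, so its outgoing slopes at a vertex $E$ are at most $2\sup|\varphi|$. Their sum is at least $-(E\cdot\partial S)\varphi(E)$.
\end{proof}

We also need the following result \cite[Theorem~2.1]{T}. By the Lefschetz principle it holds over any algebraically closed field of characteristic zero.

\begin{Thm}[Totaro]\label{t:totaro}
On a smooth complex projective variety, consider at least three non-zero, connected, pairwise disjoint effective divisors whose classes lie on a line in $H^2(\,\cdot\,,\Q)$. Then there is a morphism with connected fibres onto a smooth curve such that each divisor is a positive rational multiple of a fibre.
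\end{Thm}

\section{Passing to function fields}

Until the end of Section~\ref{s:end} we suppose that Theorem~\ref{t:main} fails. A \emph{system} is a hierarchical word, with matrices attached to its letters, such that for all prefixes $P,P'$,
\begin{equation}\label{e:N}
M(P)^{-1}\xi=M(P')^{-1}\xi\quad\Longrightarrow\quad M(P)=M(P').
\end{equation}
So we are given a system over $K$.

A \emph{system over $F/k$} has a reduced word and matrices in $\PGL(F)$, with those of light letters in $\PGL(k)$. Here $K\subset k\subset F$, the extension $F/k$ is finitely generated, and $K$ and $k$ are algebraically closed in $F$. The coordinates of $M(Z)$ are then polynomials over $k$, of degree at most $|Z|$, in those of the letters.

The system has \emph{dimension at most $r$} if there is an $e$ with the following property: for every $j$, any $r+1$ of the coordinates of the matrices $M(W_j(a))$, $a\in\A_j$, satisfy a non-zero polynomial over $k$ of degree at most $e$. This holds vacuously for $r=10C$.

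An absolute value on $F(\xi)$ is \emph{straight} if, for every prefix $P=a_1\cdots a_n$,
\[
\psi(M(P))=-L(A_{a_1})-\dots-L(A_{a_n}).
\]
It is \emph{fast} if $\psi(M(P))\le-c|P|+O(1)$ for some $c>0$. A \emph{realization} is a system over a function field $F/k$ in one variable that has a straight and fast absolute value.

\subsection{Limits of systems}
The following use of ultrapowers is familiar from the theory of globally valued fields \cite{BDHS}. We start from one of two situations:
\begin{enumerate}
\item[(i)] the given system over $F_0=K$, with its absolute value $w_0$;
\item[(ii)] a system over $F_0/k_0$, with a monomial absolute value $w_0$ on a model of $\bar k_0F_0$.
\end{enumerate}
Let $\U$ be a non-principal ultrafilter on the levels $j$, and write $N=2^j$. Assume that at $w_0$, for some $c>0$ and all $0\le\tau\le\tau'$,
\begin{equation}\label{e:star}
\begin{gathered}
\lim_\U N^{-1}\psi(M_{\tau N})\le-c\tau,\\
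\lim_\U N^{-1}\bigl(L(M_{\tau N}^{-1}M_{\tau'N})+\psi(M_{\tau'N})-\psi(M_{\tau N})\bigr)=0.
\end{gathered}
\end{equation}

Regard all alphabets as subsets of $\{1,\dots,C\}$. Level $i$ of the \emph{limit system} consists of the $\U$-limits of $\A_{j+i}$, $\sigma_{j+i}$, $u^{(j+i)}$ and the labels. The matrix of a letter $a$ is the sequence $(M(W_j(a)))_j$, taken over the ultrapower $F_0^*$. In case (i), let $k\subset K^*$ be the field of sequences of logarithmic height $o(N)$ along $\U$. In case (ii), let $k=k_0^*$. Let $F$ be generated over $k$ by the coordinates of the letters, including those which no longer occur. Finally put
\[
\log|x|_w=\lim_\U N^{-1}\log|x_j|_{w_0}.
\]

\begin{Lem}\label{l:limit}
This is a system over $F/k$, and $w$ is a straight and fast absolute value. If $\Phi\in F(\xi)$ is non-zero and is a polynomial of degree at most $d$ over $k(\xi)$ in the coordinates, then
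\begin{equation}\label{e:liou}
\bigl|\log|\Phi|_w\bigr|\ll d.
\end{equation}
In case (ii), a bound on the dimension is preserved.
\end{Lem}

\begin{proof}
In case (i), $\Phi_j$ has height $O(dN)+o(N)$, and \eqref{e:liou} is Liouville's inequality. In case (ii), the divisors of poles and zeros of $\Phi_j$ have degree $O(dN)$. This bounds their multiplicities, and \eqref{e:liou} follows. So $w$ is a non-archimedean absolute value, trivial on $k(\xi)$.

A fixed factor of the limit word with $h$ heavy letters comes from a factor of the old word of length between $(h/C-1)N$ and $(Ch+o(1))N$. This gives the reduced forms of (H1) and (H2), with a larger constant. With \eqref{e:star} it shows that $w$ is straight and fast. Light letters are defined over $k$ by construction. Property \eqref{e:N}, relations of bounded degree, and relative algebraic closedness all pass to ultrapowers. In case (i), an element of $K^*$ algebraic over $k$ again has height $o(N)$.
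\end{proof}

\subsection{Approximation by monomial absolute values}
The first step of the next proof approximates an absolute value of linear growth by monomial ones. Such approximation belongs to the theory of Boucksom and Jonsson \cite{BJ}. We give a direct argument.

\begin{Lem}\label{l:approx}
In the situation of Lemma~\ref{l:limit}, let $k\subset k'\subset F$ be a field on which $w$ is trivial. There is a model $Y$ of $F/k$ with the following properties.
\begin{enumerate}
\item The coordinates of each $A_a$ define a morphism $Y\to\mathbb P^9$, with values in $\PGL$ off $\partial Y$.
\item Every point of the closed cone of $w$ is straight.
\end{enumerate}
Moreover, the system is a realization over $F/k_1$ for some field $k_1\supset k'$.
\end{Lem}

\begin{proof}
We use only models satisfying (1) on which fixed generators of $k'/k$ define morphisms to $\mathbb P^1$. Cones are taken over $k(\xi)$. Let $R_d\subset F(\xi)$ be the space of polynomials of degree at most $d$ over $k(\xi)$ in the coordinates. By the theory of Hilbert polynomials, $\dim R_{2d}\le C_1\dim R_d$. We claim that for each $\eps>0$ some model satisfies
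\begin{equation}\label{e:close}
\log|\Phi|_{w_Y}\le\log|\Phi|_w+\eps d\qquad(d\ge1,\ \Phi\in R_d).
\end{equation}

If not, there are successively higher models $Y_1,Y_2,\dots$ and elements $\Phi_i\in R_{d_i}$ such that $\Phi_i$ violates \eqref{e:close} on $Y_i$ and is a unit off $\partial Y_{i+1}$. Let $d$ be a common multiple of $d_1,\dots,d_n$. Let $\mu_i$ be the least mean value of $\log|\cdot|_{w_{Y_i}}$ on a basis of $R_{2d}$. By \eqref{e:retr} and \eqref{e:liou}, $|\mu_i|\ll d$, uniformly in $i$ and $n$. Two filtrations of a vector space admit a common adapted basis, so some optimal basis for $w_{Y_i}$ contains a basis of $\Phi_i^{d/d_i}R_d$. On passing to $Y_{i+1}$, no term increases, and the terms in this subspace drop by at least $\eps d$. Thus $\mu_{i+1}\le\mu_i-\eps d/C_1$ for $i\le n$. This is absurd for large $n$, and the claim follows.

Take $\eps$ small. Then $w_Y$ is fast, by \eqref{e:close}. On the cone, each $L(A_a)$ is linear and non-negative, and its value at $w_Y$ is its value at $w$. For a prefix $P=a_1\cdots a_n$, the convex function $L(M(P))$ is at most $\sum L(A_{a_i})$. Equality holds at $w$, hence by \eqref{e:retr} at the interior point $w_Y$, hence on the whole cone. Now apply \eqref{e:tree} with $g=M(P)$ and $h=M(P')$, and let $|P'|\to\infty$. It shows that every fast point of the cone is straight.

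Conversely, a straight interior point is fast, because its weights are comparable to those of $w_Y$. The functions $\psi(M(P))/|P|$ are convex and locally bounded, uniformly in $P$. They are therefore locally equi-Lipschitz in the interior, where being fast is thus an open condition. Being straight is a closed condition, so (2) follows by connectedness.

A rational interior point $v$ is divisorial, straight and fast. The non-zero elements of $k'$ are units at the centre of $w$, so $v$ is trivial on $k'$. Extend a transcendence basis of $k'/k$ to $\dim Y-1$ elements of $F$ with algebraically independent residues at $v$. Let $k_1$ be the algebraic closure in $F$ of the field they generate over $k$.
\end{proof}

\section{Growth along the boundary of a surface}

Case (i) of Lemma~\ref{l:limit}, followed by Lemma~\ref{l:approx}, shows that realizations exist. \emph{Fix one, over $F_0/k_0$, whose dimension bound $r$ is as small as possible.} Its matrices are not all constant, so $r\ge1$. Take a limit of it, with fields $F/k$ and absolute value $w$, and let $Y$ be given by Lemma~\ref{l:approx} with $k'=k$.

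If $\dim Y\ge2$, let $S\subset Y$ be a surface cut out by very general hyperplanes over the uncountable field $k$. Then \eqref{e:N} persists on $S$, as do the values of $L$ and $\psi$ along the boundary. By Bertini's theorem, the geometric components of $\partial S$ correspond to those of $\partial Y$, with the same pairwise incidences. If $\dim Y=1$, let $S=Y\times\mathbb P^1$ and $\partial S=\partial Y\times\mathbb P^1$.

In both cases we have a system over $k(S)/k$ of dimension at most $r$. We use Section~\ref{s:surf} over $\bar k$, and write $L(Z)$ for $L(M(Z))$. The divisors $L(Z)$ and $\psi(M(Z))$ are nef. They are bounded in absolute value by $|Z|H$, where $H=\sum_aL(A_a)$.

\subsection{Phases}
A \emph{frequency} is a family of numbers $f_j(a)\ge0$, indexed by the heavy letters of all levels, such that
\[
f_j(a)=\sum_b|\sigma_j(b)|_a\,f_{j+1}(b),
\]
where $|\cdot|_a$ counts occurrences of $a$. Its \emph{mass} $\sum_af_j(a)|W_j(a)|$ is independent of $j$. Up to level $j$, every frequency is a non-negative combination of the vectors that count the sub-blocks of the words $W_j(a)$. Normalizing these vectors and passing to a subsequence of levels, we see that the cone of frequencies has at most $C$ generators. Call $f$ \emph{bounded} if $f_j(a)\ll2^{-j}$. A \emph{phase} is a bounded extremal frequency of mass $1$. There are finitely many phases, and every bounded frequency is a non-negative combination of them.

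The nef divisors
\[
\Lambda_j^f=\sum_af_j(a)L(W_j(a))
\]
decrease with $j$. On $\Delta$ they converge uniformly to a subharmonic function $\Lambda^f\ge0$, which is linear in $f$.

Given a phase $f$ and an ultrafilter, call a block $W_{j+i}(b)$, with $i$ fixed, \emph{frequent} if $\lim2^jf_{j+i}(b)>0$. The heavy sub-blocks of a frequent block, a bounded number of levels down, are frequent.

The next lemma is a geometric counterpart of the uniformity of cocycles over subshifts of low complexity \cite{DL}.

\begin{Lem}\label{l:iso}
If $f$ is a phase, then $(\Lambda_l^f)^2\to0$ as $l\to\infty$.
\end{Lem}

\begin{proof}
We omit the superscript $f$. The non-negative numbers $\Lambda_l\cdot\Lambda_j$ and $\deg\Lambda_j$ decrease in each index, so $\|\Lambda_l-\Lambda_j\|\to0$ as $l,j\to\infty$. Fix $l$ and let $j\to\infty$ along an ultrafilter. For a string $Z$ of blocks of level $l$, let $\Sigma(Z)$ be the sum of $L$ over these blocks.

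The sub-block counts of a frequent block $Z$, divided by $2^j$, tend to a frequency dominated by a multiple of $f$. This frequency is proportional to $f$, by extremality. Hence
\begin{equation}\label{e:typ}
\Sigma(Z)=|Z|\Lambda_l+o(2^j)H.
\end{equation}

Choose $W=W_j(b)$ with $f_j(b)|W|\ge1/C$. It is frequent, and $|W|\asymp2^j$. The identity
\[
\sum_af_j(a)\bigl(\Sigma(W_j(a))-L(W_j(a))\bigr)=\Lambda_l-\Lambda_j
\]
has non-negative terms, so $\Sigma(W)-L(W)\ll2^j(\Lambda_l-\Lambda_j)$. By subadditivity, the same bound holds for every string of blocks inside $W$.

By (H1) and (H2), for a large fixed $i$ some block $X$ of level $j-i$ with $|X|\gg2^j$ occurs twice in $W$. So $W$ contains $XX'X$, where $X'$ is a string of boundedly many blocks of that level. Put $V=XX'$. By \eqref{e:typ}, for $Z=X$, $X'$ and $VX$,
\[
\bigl|L(Z)-|Z|\Lambda_l\bigr|\le R,\qquad R=C_22^j(\Lambda_l-\Lambda_j)+o(2^j)H.
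\]

Let $\Theta=\max(0,\log|\operatorname{tr}M(V)|)$, with determinant normalized to $1$. This divisor is nef, has square zero, and has degree $O(2^j)$. The Cayley--Hamilton identity gives $M(VX)=\operatorname{tr}M(V)\,M(X)-M(X')^{-1}$, so
\[
L(VX)\le\max\{\Theta+L(X),\,L(X')\}.
\]
At each absolute value, then, either $|V|\Lambda_l\le\Theta+2R$ or $|X|\Lambda_l\le R$. In both cases $|V|\Lambda_l\le\Theta+C_3R$. Using this twice gives
\[
|V|^2\Lambda_l^2\le C_3\,R\cdot(\Theta+|V|\Lambda_l)\ll2^j\|R\|.
\]
Thus $\Lambda_l^2\ll\|\Lambda_l-\Lambda_j\|+o(1)$, with a constant independent of $l$.
\end{proof}

\subsection{The region of convergence}
For $N=2^j$, consider the functions $L(M_{\tau N}^{-1}M_{\tau'N})$ and $\psi(M_{\tau N})$ on $\Delta$, and the numbers of heavy blocks of each type in the prefix of length $\lfloor\tau N\rfloor$. Divide all of them by $N$. By Lemma~\ref{l:lip} and the Arzel\`a--Ascoli theorem, these data have limit points $(L(\tau,\tau'),\psi(\tau),f^\tau)$ for locally uniform convergence. The limit points form a compact set, invariant under the rescaling $\varphi(\tau)\mapsto\varphi(2\tau)/2$ and its inverse. Fix a point in a minimal closed invariant subset, and an ultrafilter $\U$ along which it is attained.

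By (H2), $f^\tau$ is a bounded frequency. Put $\Lambda(\tau)=\Lambda^{f^\tau}$. Subadditivity gives, for $\tau\le\tau'$,
\begin{equation}\label{e:chain}
|\psi(\tau')-\psi(\tau)|\le L(\tau,\tau')\le\Lambda(\tau')-\Lambda(\tau).
\end{equation}
For $s\in\Delta$ we also have
\begin{equation}\label{e:speed}
\Lambda(1,s)>0\quad\Longrightarrow\quad\inf_{\tau>0}\Lambda(\tau,s)/\tau>0.
\end{equation}
Indeed, if the infimum is zero, then some point of the minimal set has $\Lambda(\tau,s)=0$ for $\tau\le1$. Rescaling yields a point with $\Lambda(\cdot,s)=0$. This condition is closed and invariant, so it holds on the whole minimal set.

Define
\[
U=\{s\in\Delta:\ \Lambda(1,s)>0,\ \ \psi(\tau,s)=-\Lambda(\tau,s)\text{ for all }\tau\}.
\]
Let $E$ be a component of $\partial Y$ through the centre of $w$. It is straight, so $\psi(\tau,E)=-\Lambda_0^{f^\tau}(E)$, and by \eqref{e:chain} this equals $-\Lambda(\tau,E)$. Each $L(A_a)(w)$ is a fixed positive combination of the numbers $L(A_a)(E)$, and $w$ is fast. Hence \emph{$U$ contains a vertex $E_0$ passing through the centre of $w$.}

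A \emph{wall} is a boundary point of $\{\Lambda^f>0\}\subset\Delta$, for some phase $f$.

\begin{Lem}\label{l:wall}
The set $U$ contains no wall.
\end{Lem}

\begin{proof}
Suppose that $s\in U$ is a wall for $f$. By \eqref{e:chain} and \eqref{e:speed}, condition \eqref{e:star} holds at $s$ along $\U$. Form the limit system, with constants $k^*$ and absolute value $\tilde w$. Let $k'$ be generated over $k^*$ by the coordinates of the frequent blocks of level $j$.

We claim that $\tilde w$ is trivial on $k'$. Let $\Phi=(\Phi_j)$ be a polynomial in these coordinates, with $\Phi\ne0$. By the definition of frequent blocks,
\begin{equation}\label{e:up}
\log|\Phi_j|\le C_\Phi2^j\Lambda_j^f.
\end{equation}
Since $\Lambda^f(s)=0$, we get $|\Phi|_{\tilde w}\le1$. Suppose that $|\Phi|_{\tilde w}<1$. On $\Delta$, the function $\log|\Phi_j|$ is $O(2^j)$, as in the proof of \eqref{e:liou}. By Lemma~\ref{l:lip}, there is a toric divisor $\chi\ge0$ with $\chi(s)>0$ such that $\log|\Phi_j|\le-2^j\chi$ on $\{\chi>0\}\subset\Delta$, for $\U$-almost all $j$. A toric divisor takes the same value at an absolute value and at its retraction. So \eqref{e:retr} and \eqref{e:up} give the inequality of divisors
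\[
\log|\Phi_j|+2^j\chi\le C_\Phi2^j\Lambda_j^f.
\]
Intersect it with the nef divisor $\Lambda_j^f$. By Lemma~\ref{l:iso}, we obtain $Q(\chi,\Lambda^f)=0$. Hence the subharmonic function $\Lambda^f$ is affine on each branch near $s$, and its outgoing slopes at $s$ sum to zero. Being non-negative and zero at $s$, it vanishes near $s$. This is impossible at a wall, and the claim follows.

Fix $i\ge0$. We have $\Lambda_{j+i}^f\ge\Lambda^f\ne0$, and the blocks that are not frequent contribute $o(1)$. So some frequent block of level $j+i$ has a non-constant coordinate. Its limit $t$ is a coordinate of level $i$ which lies in $k'$ and is transcendental over $k^*$. Any $r$ other coordinates of level $i$ satisfy, together with $t$, a non-zero relation of bounded degree over $k^*$. Substituting $t$ leaves a non-zero relation over $k'$. A set of $r$ coordinates containing $t$ satisfies a linear relation over $k'$. Thus Lemma~\ref{l:approx} yields a realization of dimension at most $r-1$, contrary to the choice of $r$.
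\end{proof}

\begin{Lem}\label{l:open}
The set $U$ is open.
\end{Lem}

\begin{proof}
Let $s\in U$, and let $I$ be the set of phases with $\Lambda^f(s)>0$. By Lemma~\ref{l:wall}, the other functions $\Lambda^f$ vanish on a neighbourhood of $s$. Choose a toric $\chi_0\ge0$, supported in this neighbourhood and positive at $s$. Let $\chi_l$, for $l\ge1$, be the minimum of $\chi_0$ and the divisors $\Lambda_l^f$ with $f\in I$. By \eqref{e:plus}, the norms $\|\chi_l\|$ are bounded. For every phase,
\begin{equation}\label{e:small}
\chi_l\cdot\Lambda_l^f\to0\qquad(l\to\infty).
\end{equation}
For $f\in I$ this follows from Lemma~\ref{l:iso}. For the other phases it follows from $Q(\chi_0,\Lambda^f)=0$.

Fix $\tau,t>0$. For $N=2^j$ and suitable $\eps_N\ge0$ tending to $0$ along $\U$, the divisor
\[
D=\Lambda_l^{f^\tau}+\eps_NH-N^{-1}L(M_{\tau N})
\]
is effective. Put $G=(\chi_l-D/t)^+$, so that $0\le G\le\chi_l\le\chi_0$. As $L(M_{\tau N})$ is nef,
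\[
G^2=G\cdot(\chi_l-D/t)\ge G\cdot\chi_l-t^{-1}\chi_l\cdot(\Lambda_l^{f^\tau}+\eps_NH).
\]
By \eqref{e:small}, the last term tends to zero as first $N$ and then $l$ tend to infinity. So eventually $\|G\|^2\le\|G\|\,\|\chi_l\|+O(1)$, and $\|G\|$ is bounded independently of $t$. By \eqref{e:push}, so is $\int_\Delta(G')^2$. The functions $G$ are therefore equicontinuous on $\Delta$.

Let $N\to\infty$, then $l\to\infty$, then $t\to0$. The pointwise limit of $G$ is continuous. It equals $\lim\chi_l$ where $L(0,\tau)=\Lambda(\tau)$, in particular at $s$, and it vanishes elsewhere. Hence $L(0,\tau)=\Lambda(\tau)$ on the component of $\{\lim\chi_l>0\}$ that contains $s$. This neighbourhood does not depend on $\tau$. On it, \eqref{e:tree} and \eqref{e:chain} give, for $\tau'\ge\tau$,
\[
\psi(\tau)\le\max\{-\Lambda(\tau),\ \Lambda(\tau)+\psi(\tau')\}.
\]
By \eqref{e:speed} and Lemma~\ref{l:lip}, there are $c>0$ and a smaller neighbourhood on which $\psi(\tau')\le-c\tau'$ for all $\tau'$. Letting $\tau'\to\infty$, we find $\psi(\tau)=-\Lambda(\tau)$ there.
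\end{proof}

\section{Transcendence results}

\subsection{Applying the Hodge index theorem: the proof of Theorem~\ref{t:main}}\label{s:end}

\begin{proof}
We construct three disjoint divisors and then derive a contradiction from them.

Let $\varphi_1$ equal $\Lambda(1)$ on $U$ and $0$ elsewhere. The set $U$ is open, and it is closed in $\{\Lambda(1)>0\}$. So $\varphi_1$ is Lipschitz, and
\[
Q(\varphi_1,\varphi_1)=Q(\Lambda(1),\varphi_1)\ge0.
\]
Since $K$ is algebraically closed in $k$, some automorphism of $\bar k/k$ sends $\xi$ to $\xi'$. It acts on $\Delta$, preserves $Q$ and each $L(Z)$, and carries $\psi$ to $\psi'$. Let $U'$ and $\varphi_2$ be the images of $U$ and $\varphi_1$. We have $\psi+\psi'\ge0$ and $\psi,\psi'\le\Lambda$. Hence $U$ and $U'$ are disjoint, and the subharmonic function
\[
\rho(\tau)=\psi(\tau)+\psi'(\tau)\ge0
\]
vanishes on both.

\emph{We claim that $\rho(\tau)\ne0$ for some $\tau$.} Otherwise $\deg\psi(M(P))=o(N)$ along $\U$, uniformly for prefixes with $|P|=O(N)$. The vertex $E_0$ is straight and satisfies \eqref{e:speed}. So, by (H1) and (H2), for large fixed $\tau$ the prefix of length $\lfloor\tau N\rfloor$ contains more than $C$ blocks $X$ of level $j$ with $L(X)(E_0)\gg N$. Two of these have the same type. They give prefixes $PX$ and $P'X$, where $PX$ is a prefix of $P'$. Straightness shows that $M(P)\ne M(P')$. By \eqref{e:N}, with representatives of determinant $1$,
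\[
\delta=\det\bigl(M(P)^{-1}(\xi,1)^t,\ M(P')^{-1}(\xi,1)^t\bigr)\ne0.
\]
Here $\delta^2$ is a rational function, and it is unchanged when $P,P'$ are replaced by $PX,P'X$. Thus the effective divisor $\psi(M(P))+\psi(M(P'))-\log|\delta|$ has coefficient at least $2L(X)(E_0)\gg N$ along $E_0$. But its degree is $o(N)$. This proves the claim.

Let $\varphi_3$ be a non-zero $\rho(\tau)$. Being convex on edges, it is positive at some vertex. The three functions are non-negative and are positive on disjoint sets. They satisfy $Q(\varphi_i,\varphi_i)\ge0$, and $Q(\varphi_i,\varphi_{i'})=0$ for $i\ne i'$. Scale them so that each degree $\sum_E\varphi_i(E)\deg E$ is $1$. Each difference $\varphi_i-\varphi_{i'}$ then has degree zero and non-negative square. Approximate it by toric divisors, uniformly and with derivatives in $L^2$. The Hodge index theorem shows that it is orthogonal to all toric divisors and to all classes on $S$. So it is affine on each edge, and it is a numerically trivial divisor on $S$.

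If an edge met both $\{\varphi_1>0\}$ and $\{\varphi_2>0\}$, then the affine function $\varphi_1-\varphi_3$ would vanish on an interval of that edge without being zero. The same applies to the other pairs. Therefore the $\varphi_i$ are pairwise disjoint, numerically equivalent, effective $\mathbb R$-divisors on $S$. Their supports lie in that of $H$. Numerical equivalence is a rational linear condition, so we may make their coefficients rational without changing the supports. By the Hodge index theorem again, all their connected components have proportional classes.

Suppose that $\dim Y\ge2$. The corresponding divisors on $Y$ are disjoint, and their classes are proportional by the Lefschetz hyperplane theorem. Theorem~\ref{t:totaro} gives a morphism from $Y$ onto a smooth curve $\mathcal C$, and three points $x_1,x_2,x_3$ whose fibres lie in the support of $H$, with $E_0$ in the fibre of $x_1$. If $\dim Y=1$, the same holds with $\mathcal C=Y$. Let $\mathcal O$ be the ring of regular functions on $\mathcal C\setminus\{x_1,x_2,x_3\}$, and choose $g\in\mathcal O$ with a pole at $x_1$. The centre of $w$ lies on $E_0$, so
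\begin{equation}\label{e:pole}
|g|_w>1.
\end{equation}

Recall that $F$ and $w$ arose as a limit of the realization over $F_0/k_0$. Let $B$ be a smooth affine curve with function field $\bar k_0F_0$, on which the coordinates of the letters of that realization are regular. The complement of $H$ in $Y$ is proper over the affine variety defined by the coordinates of the limit letters. So $\mathcal O$ is integral over the ring they generate, and hence lies in the ultrapower of the integrally closed ring $\bar k_0[B]$.

The curve $\mathcal C$, its three points and this inclusion are described by finitely many equations. For almost all $j$ they therefore specialize to a morphism from $B$ to a smooth curve with three punctures, and $g$ specializes to a function of fixed degree on that curve. That curve has negative Euler characteristic. So the Riemann--Hurwitz formula bounds the degree of the morphism in terms of $B$ alone. The components $g_j$ of $g$ thus have bounded degree on $B$, and $|g|_w=1$. This contradicts \eqref{e:pole}.
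\end{proof}

\subsection{Proof of Theorem~\ref{t:rosen} and a further application}

\begin{proof}
Let $K=\Q(\lambda^2)$, and suppose that $\xi/\lambda$ is algebraic and not in $K$. In the variable $y=x/\lambda$, the map $x\mapsto\eps/(r\lambda+x)$ becomes $y\mapsto\eps/(\lambda^2(r+y))$, which lies in $\PGL(K)$. This conjugation changes $L$ and $\psi$ by bounded amounts, so \eqref{e:hyp} holds by Lemma~\ref{l:rosen}. The word is hierarchical by Lemma~\ref{l:morphic} or Lemma~\ref{l:linear}, where we attach the identity matrix to $\#$. Theorem~\ref{t:main} now gives $T^n\xi=T^{n'}\xi$ for some $n\ne n'$. So the expansion is ultimately periodic, a contradiction.

For $m\in\{4,5,6,8,10,12\}$, every element of $\lambda\Q(\lambda^2)$ is a cusp of the Hecke group \cite{L}, and so has a finite expansion \cite{R}.
\end{proof}

\begin{Cor}
Let $K$ be a real number field, and let $(a_n)_{n\ge1}$ be a sequence of positive elements of $K$ satisfying (a) or (b) of Theorem~\ref{t:rosen}. Then $[0;a_1,a_2,\dots]$ is transcendental or has degree at most two over $K$.
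\end{Cor}

\begin{proof}
The ultimately periodic case is clear. In general the $a_n$ take finitely many values, so the tails $\xi_n=[0;a_{n+1},a_{n+2},\dots]$ lie in a compact subset of $(0,\infty)$. Hence $q_n+q_{n-1}\xi_n\asymp\|M_n\|$. Also $q_n\ge(1+\min_ia_i^2)\,q_{n-2}$. Thus \eqref{e:hyp} holds as in Lemma~\ref{l:rosen}, and Theorem~\ref{t:main} applies.
\end{proof}

\begin{thebibliography}{BDHS}

\bibitem[AB]{AB} B.~Adamczewski and Y.~Bugeaud, \emph{On the complexity of algebraic numbers, II. Continued fractions}, Acta Math. 195 (2005).

\bibitem[ACL]{ACL} B.~Adamczewski, J.~Cassaigne and M.~Le Gonidec, \emph{On the computational complexity of algebraic numbers: the Hartmanis--Stearns problem revisited}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[AF]{AF} B.~Adamczewski and C.~Faverjon, \emph{M\'ethode de Mahler: relations lin\'eaires, transcendance et applications aux nombres automatiques}, Proc. London Math. Soc. 115 (2017).

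\bibitem[AS]{AS} J.-P.~Allouche and J.~Shallit, \emph{Automatic Sequences}, Cambridge University Press, 2003.

\bibitem[BDHS]{BDHS} I.~Ben Yaacov, P.~Destic, E.~Hrushovski and M.~Szachniewicz, \emph{Globally valued fields: foundations}, preprint, 2024.

\bibitem[BFJ]{BFJ} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Degree growth of meromorphic surface maps}, Duke Math. J. 141 (2008).

\bibitem[BJ]{BJ} S.~Boucksom and M.~Jonsson, \emph{Global pluripotential theory over a trivially valued field}, Ann. Fac. Sci. Toulouse Math. 31 (2022).

\bibitem[B]{B} Y.~Bugeaud, \emph{Automatic continued fractions are transcendental or quadratic}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem[BHS]{BHS} Y.~Bugeaud, P.~Hubert and T.~A.~Schmidt, \emph{Transcendence with Rosen continued fractions}, J. Eur. Math. Soc. 15 (2013).

\bibitem[DL]{DL} D.~Damanik and D.~Lenz, \emph{A condition of Boshernitzan and uniform convergence in the multiplicative ergodic theorem}, Duke Math. J. 133 (2006).

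\bibitem[E]{E} B.~Espinoza, \emph{The structure of low complexity subshifts}, arXiv:2305.03096.

\bibitem[JM]{JM} M.~Jonsson and M.~Musta\c t\u a, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier 62 (2012).

\bibitem[L]{L} A.~Leutbecher, \emph{\"Uber die Heckeschen Gruppen $G(\lambda)$}, Abh. Math. Sem. Univ. Hamburg 31 (1967); \emph{II}, Math. Ann. 211 (1974).

\bibitem[MS]{MS} F.~Maucourant and C.-L.~Simon, \emph{Transcendence of simple geodesics in arithmetic hyperbolic surfaces}, arXiv:2612.44563.

\bibitem[R]{R} D.~Rosen, \emph{A class of continued fractions associated with certain properly discontinuous groups}, Duke Math. J. 21 (1954).

\bibitem[SS]{SS} A.~Salomaa and M.~Soittola, \emph{Automata-Theoretic Aspects of Formal Power Series}, Springer, 1978.

\bibitem[T]{T} B.~Totaro, \emph{The topology of smooth divisors and the arithmetic of abelian varieties}, Michigan Math. J. 48 (2000).

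\end{thebibliography}

\end{document}
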